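\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Dom}{\mathbb{T}}
\newcommand{\realsnull}{\mathbb{R}_{\geq 0}}
\newcommand{\clocks}{\mathcal{C}}
\newcommand{\fract}{\mathsf{fr}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Sampling of Timed Automata via Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A timed automaton can be run with real delays, or with delays that are
multiples of a fixed step $1/k$. The \emph{sampling problem} asks whether some
step is fine enough for the two semantics to give the same untimed language.
Abdulla, Krcal and Yi proved this problem decidable, for finite and for infinite
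words, by a long reduction to limitedness of automata with counters. We give a
short proof of their theorem that uses neither counters nor a limitedness
theorem. It follows how intervals between time stamps grow along a run, and
reduces the problem directly to a game with an $\omega$-regular winning
condition.
\end{abstract}

\section{Introduction}

The delays of a timed automaton~\cite{AD94} are real numbers, but a device that
executes the automaton measures time in ticks. \emph{Sampled semantics} models
such a device by allowing only multiples of a step $\epsilon=1/k$ as delays.
This discards many timed behaviors, and one may hope that a small enough step at
least keeps every sequence of actions. It need not. With strict guards, an
automaton can force an action to occur a little later within each successive
time unit. Dense time permits any number of repetitions, and a fixed step
permits only boundedly many.

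The \emph{sampling problem} is to tell the two situations apart: does a single
step preserve the whole untimed language? Abdulla, Krcal and Yi~\cite{AKY10}
showed that it is decidable. Their proof equips the region graph with counters
that estimate the distances between clocks. The counters are incremented, reset,
copied, and raised to maxima of sums according to a changing preorder. A case
analysis over regions relates them to the sampling step. Two further arguments
eliminate maxima and copying, and the limitedness theorem for
R-automata~\cite{AKY08} finishes the proof.

We prove the same theorem without estimating distances by counters. Mark in the
unit interval the fractional parts of the current time and of the latest reset
time of each clock. Take an interval between two marks. Whenever the marks
change, enlarge it just enough for its ends to be marks again. We use this
process in two ways.
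\begin{itemize}
\item If every interval is enlarged only boundedly often, then the run can be
redrawn on a grid of bounded size.
\item If the marks lie on a grid, then no interval is enlarged infinitely often,
because its length increases each time.
\end{itemize}
The condition ``not infinitely often'' is $\omega$-regular, and finite-memory
strategies in a suitable game turn it into ``boundedly often''. We cite only
classical facts: basic properties of $\omega$-regular languages, the
B\"uchi--Landweber theorem, and Ramsey's theorem for triangles.

\paragraph{Related work.}
We know of no proof of the theorem other than~\cite{AKY10}. Earlier work on
discretization includes digitization~\cite{HMP92} and non-emptiness in some
sampled semantics~\cite{KP05}.

Limitedness was studied by Hashiguchi~\cite{Has82}, Kirsten~\cite{Kir05} and
Colcombet~\cite{Col09}, among others. The closest source for our method is the
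game by which Boja\'nczyk~\cite{Boj15} decides it. The form of our game and the
pumping argument of Lemma~\ref{lem:sound} are his. The idea of keeping only
optimal runs comes from there too, and goes back to Colcombet and
L\"oding~\cite{CL08}. Applied to the proof in~\cite{AKY10}, his result would
replace the final appeal to R-automata on finite words and leave the reduction
in place. We instead play the game on the intervals themselves, and their
lengths take the place of his monotone scoring function.

Our order automata are a variant of those in~\cite{DD07,ST11}. Exibard, Filiot
and Khalimov~\cite{EFK21} realize sequences of order constraints by integers
when their chains have bounded depth. They also replace boundedness by an
$\omega$-regular condition in games. Lemma~\ref{lem:grid} is in the spirit of
their assignment of values by repeated halving. The simulation of clocks by
registers is known~\cite{FHL10,Cle18}. Listing objects by age is a standard
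device~\cite{GH82,Saf88}. Our treatment of infinite words combines the finite
encoding of ultimately periodic words from~\cite{CNP94} with B\"uchi's use of
Ramsey's theorem~\cite{Buc62}.

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:results}
states the theorem. Section~\ref{sec:order} contains the main argument, carried
out for order automata on finite words. Section~\ref{sec:encoding} translates
timed automata into this model. Section~\ref{sec:proof} handles infinite words
and concludes the proof.

\section{Preliminaries}
\label{sec:prelim}

Alphabets are finite and non-empty. For an automaton $R$, we write $L(R)$ for
its language of finite words and $L^\omega(R)$ for its language of infinite
words under B\"uchi acceptance. The fractional part of a real $t$ is
$\fract(t)=t-\floor{t}$.

\paragraph{Syntax.}
A \emph{timed automaton} $A=(Q,\Sigma,\clocks,q_0,E,F)$ has finite sets $Q$ of
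locations and $\clocks$ of clocks, an alphabet $\Sigma$, an initial location
$q_0$, accepting locations $F\subseteq Q$, and a finite set $E$ of edges
$(q,a,g,Y,q')$. Here $q,q'\in Q$, $a\in\Sigma$, $Y\subseteq\clocks$, and the
guard $g$ is a conjunction of comparisons $c\bowtie d$ with $c\in\clocks$,
$d\in\Nat$ and ${\bowtie}\in\{<,\leq,\geq,>\}$.

\paragraph{Semantics.}
The time domain $\Dom$ is either $\realsnull$ or
$\Dom_\epsilon=\{0,\epsilon,2\epsilon,\dots\}$, where $\epsilon=1/k$ for an
integer $k\geq1$. A run starts in $q_0$ with all clocks at zero. In each move it
adds a delay from $\Dom$, possibly zero, to all clocks. It then takes an edge
$(q,a,g,Y,q')$ from the current location whose guard holds, reads $a$, sets the
clocks of $Y$ to zero and enters $q'$. A finite run accepts if it ends in $F$,
and an infinite run accepts if it visits $F$ infinitely often. These are the
runs of~\cite{AKY10} with consecutive delays merged. As there, time need not
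diverge.

The finite and infinite words read by accepting runs form the languages $L(A)$
and $L^\omega(A)$ when $\Dom=\realsnull$, and their subsets $L_\epsilon(A)$ and
$L^\omega_\epsilon(A)$ when $\Dom=\Dom_\epsilon$.

\paragraph{Problems.}
Given $A$, the \emph{sampling problem} asks whether $L_\epsilon(A)=L(A)$ for
some $\epsilon=1/k$. The \emph{$\omega$-sampling problem} asks whether
$L^\omega_\epsilon(A)=L^\omega(A)$ for some $\epsilon=1/k$.

\paragraph{Games.}
The $\omega$-regular languages are effectively closed under Boolean operations,
their emptiness is decidable, and each non-empty one contains an ultimately
periodic word~\cite{Buc62}. We also need the following theorem.

\begin{thm}[B\"uchi and Landweber~\cite{BL69}]
\label{thm:BL}
Let $W\subseteq(\Sigma\times\Gamma)^\omega$ be given by a B\"uchi automaton. In
round $t=1,2,\dots$ one player chooses $a_t\in\Sigma$ and the other answers with
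$U_t\in\Gamma$. The second player wins if $(a_1,U_1)(a_2,U_2)\cdots\in W$. It is
decidable whether she has a winning strategy. If she has one, then she has one
with finite memory: $U_t$ is a function of the state that a fixed deterministic
finite automaton reaches on $a_1\cdots a_t$.
\end{thm}

\section{Results}
\label{sec:results}

\begin{thm}[Abdulla, Krcal and Yi~\cite{AKY10}]
\label{thm:main}
The sampling problem and the $\omega$-sampling problem are decidable. It is also
decidable whether one $\epsilon$ satisfies both equalities. In each case a
suitable $\epsilon$ can be computed if there is one.
\end{thm}

The proof goes through \emph{order automata}, whose registers hold elements of a
linear order and can only be compared. We show how to decide whether some finite
number of register values suffices to accept all words of a given regular
language (Proposition~\ref{prop:finite}). A timed automaton with step $1/k$ is
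an order automaton with $k$ values (Lemma~\ref{lem:encoding}), which settles the
sampling problem. The question for infinite words reduces to the one for finite
words (Lemma~\ref{lem:omega}).

\section{Order Automata}
\label{sec:order}

\paragraph{Syntax.}
An \emph{order automaton} $B$ has $n\geq1$ registers, a finite set $S$ of
control states, some of them initial and some accepting, and finitely many rules
$(s,a,\varphi,s')$ with $s,s'\in S$ and $a\in\Sigma$. The constraint $\varphi$
is a Boolean combination of comparisons by $<$ and $=$ among the old register
values $x_1,\dots,x_n$ and the new ones $x'_1,\dots,x'_n$.

\paragraph{Semantics.}
For a linear order $D$, let $B_D$ be the automaton with states $S\times D^n$
that has an $a$-transition from $(s,x)$ to $(s',x')$ whenever $\varphi(x,x')$
holds for some rule $(s,a,\varphi,s')$. A state $(s,x)$ is initial if $s$ is
initial and $x_1=\dots=x_n$. It is accepting if $s$ is accepting. Since
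constraints see only the order,
\begin{equation}
\label{eq:embed}
\text{if $D$ embeds in $D'$, then }
L(B_D)\subseteq L(B_{D'})\text{ and }L^\omega(B_D)\subseteq L^\omega(B_{D'}).
\end{equation}
We write $B_k$ for the finite automaton $B_D$ with $|D|=k$, which is unique up
to isomorphism.

\begin{prop}
\label{prop:finite}
Given an order automaton $B$ and a regular language $K\subseteq\Sigma^*$, it is
decidable whether $K\subseteq L(B_k)$ for some $k$.
\end{prop}

We fix $B$ and $K$ and prove the proposition in the next two subsections.

\subsection{Windows and Traces}
\label{sec:windows}

Let the registers range over the open interval $(0,1)$. The \emph{points} of
$x\in(0,1)^n$ are $0,1,x_1,\dots,x_n$. A \emph{window} of $x$ is an interval
$[p,p']$ between two points $p<p'$, and a \emph{gap} is a window between
consecutive points. There are at most $N=\binom{n+2}{2}$ windows. When the
registers change from $x$ to $x'$, the \emph{hull} of a window $J$ of $x$ is the
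smallest window of $x'$ that contains $J$. If the hull differs from $J$, then it
is strictly longer, and we say that $J$ is \emph{stretched}.

For example, suppose that a single register increases at every transition. The
window $[0,x_1]$ is then stretched again and again, and long runs need many
values. If the register goes alternately up and down, then every window becomes
$[0,1]$ within two transitions, and two values suffice.

\paragraph{Configurations.}
We keep the windows in a list, oldest first. A \emph{configuration} is a state
$(s,x)$ of $B_{(0,1)}$ together with a list $J_1,\dots,J_\ell$ in which every
window of $x$ occurs once. It is initial or accepting if $(s,x)$ is. There is a
\emph{step} $\gamma\xrightarrow{a}\gamma'$ between two configurations if their
states are joined by an $a$-transition of $B_{(0,1)}$ and the list of $\gamma'$
is obtained as follows. Replace each window in the list of $\gamma$ by its hull,
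keep only the first occurrence of each hull, and append the remaining windows of
$\gamma'$ in any order. The lists restrict nothing: every run of $B_{(0,1)}$
extends to a sequence of steps.

For a step, let $f(i)$ be the position of the hull of $J_i$ in the new list.
This position is at most the number of distinct hulls of $J_1,\dots,J_i$. Hence
\begin{equation}
\label{eq:list}
f(i)\leq i,\qquad\text{and if $f(i)=i$, then $f(j)=j$ for all $j\leq i$.}
\end{equation}

\paragraph{Types.}
An increasing bijection of $[0,1]$ maps configurations to configurations and
steps to steps. Two configurations, or two steps, have the same \emph{type} if
such a bijection maps one to the other. Every type has a representative whose
register values lie in a fixed set of $2n$ rationals, so the types can be
effectively listed. They form a finite automaton $G$. Its states are the types
of configurations, initial or accepting when these configurations are, and its
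transitions are the types of steps.

\begin{lemma}
\label{lem:types}
Let $e$ be a transition of $G$. Every configuration of its source type starts a
step of type $e$, and every configuration of its target type ends one.
Consequently $L(G)=L(B_{(0,1)})$ and $L^\omega(G)=L^\omega(B_{(0,1)})$.
\end{lemma}

\begin{proof}
Take any step of type $e$, and apply a bijection that maps its source, or its
target, to the given configuration. Thus every run of $G$ lifts, one transition
after another, to a run of $B_{(0,1)}$. Conversely, a run of $B_{(0,1)}$ extends
to a sequence of steps, whose types form a run of $G$.
\end{proof}

\paragraph{Traces.}
The map $f$ and the positions of the stretched windows depend only on the type
$e$ of a step. We therefore write $f_e$ and say that $e$ \emph{stretches} these
positions. Let $e_1e_2\cdots$ be a finite or infinite run of $G$. A \emph{trace}
along it is a sequence of list positions $i_r,i_{r+1},\dots$ with
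$i_t=f_{e_t}(i_{t-1})$, starting at any moment $r\geq0$ and lasting as long as
the run. Its \emph{cost} is the number of $t>r$ for which $e_t$ stretches
$i_{t-1}$. So a trace follows one window through its successive hulls, and its
cost counts how often the window grows.

\begin{lemma}
\label{lem:grid}
If $G$ has an accepting run on a finite word $w$ along which every trace has
cost at most $b$, then $w\in L(B_k)$ for $k=(n+1)^{b+2}$.
\end{lemma}

\begin{proof}
Let the run be $e_1\cdots e_m$ and put $\delta=1/(n+1)$. We choose
configurations $\gamma_m,\dots,\gamma_0$, going backwards, so that
$\gamma_{t-1}$ and $\gamma_t$ form a step of type $e_t$. Let $\gamma_m$ have the
last type of the run and equally spaced points. Its windows have length at least
$\delta$. Given $\gamma_t$, take a step of type $e_t$ that ends in $\gamma_t$
(Lemma~\ref{lem:types}). By applying an increasing bijection that fixes the
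points of $\gamma_t$, we arrange that the points of $\gamma_{t-1}$ cut each gap
of $\gamma_t$ into equal \emph{pieces}. A gap has at most $n+1$ pieces, so each
piece makes up at least a fraction $\delta$ of its gap.

A window $J$ of $\gamma_{t-1}$ contains at least one piece of every gap in its
hull $J'$. Hence $|J|\geq\delta|J'|$, and $J=J'$ unless $J$ is stretched.
Following the trace of a window up to $\gamma_m$, we see that every window of
every $\gamma_t$ has length at least $\delta^{b+1}$. Thus every piece has length
at least $\delta^{b+2}=1/k$, and any two distinct register values in one step
differ by at least $1/k$. The map $z\mapsto\floor{kz}$ therefore preserves all
comparisons within each step. It turns $\gamma_0,\dots,\gamma_m$ into an
accepting run of $B_{\{0,\dots,k-1\}}$ on $w$.
\end{proof}

\subsection{The Game}
\label{sec:game}

In round $t$, the player Input chooses a letter $a_t\in\Sigma$, and the player
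Selector answers with a set $U_t$ of transitions of $G$. A finite or infinite
run $e_1e_2\cdots$ of $G$ from an initial state is \emph{selected} if each $e_t$
belongs to $U_t$ and reads $a_t$. Selector wins if both of the following hold.
\begin{itemize}
\item[(W1)] For every $t\geq0$ with $a_1\cdots a_t\in K$, some selected run of
length $t$ is accepting.
\item[(W2)] Every trace along an infinite selected run has finite cost.
\end{itemize}
This condition is effectively $\omega$-regular. To check (W1), run a
deterministic automaton for $K$ and maintain the set of states reached by
selected runs. A violation of (W2) is recognized by a B\"uchi automaton that
guesses a selected run and a trace, and visits an accepting state at each
stretch. By Theorem~\ref{thm:BL}, we can decide whether Selector has a winning
strategy. Proposition~\ref{prop:finite} therefore follows from the next two
lemmas.

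\begin{lemma}
\label{lem:sound}
If Selector has a winning strategy, then $K\subseteq L(B_k)$ for some $k$.
\end{lemma}

\begin{proof}
Take a winning strategy with $h$ memory states (Theorem~\ref{thm:BL}), and let
$b=h\cdot|G|\cdot N$, where $|G|$ is the number of states of $G$. Let
$a_1\cdots a_m\in K$ and let Input begin with this word. By (W1), there is an
accepting selected run $e_1\cdots e_m$. By Lemma~\ref{lem:grid}, it suffices to
show that every trace along it has cost at most $b$.

Suppose that some trace costs more. Then there are rounds $r<t$ in which it is
stretched, and just before which the memory state, the state of $G$ and the
position of the trace are the same. Let Input play
$a_1\cdots a_{r-1}(a_r\cdots a_{t-1})^\omega$ instead. The strategy answers with
$U_1\cdots U_{r-1}(U_r\cdots U_{t-1})^\omega$, so the run
$e_1\cdots e_{r-1}(e_r\cdots e_{t-1})^\omega$ is selected. Along this run the
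trace repeats periodically and is stretched in every period, contrary to (W2).
\end{proof}

For the converse, Selector follows all runs with $k$ values at once. Among
configurations of the same type, she prefers those whose oldest windows are
shortest.

\begin{lemma}
\label{lem:complete}
If $K\subseteq L(B_k)$ for some $k$, then Selector has a winning strategy.
\end{lemma}

\begin{proof}
Fix a set $D\subseteq(0,1)$ of size $k$, and consider only the finitely many
configurations with register values in $D$. Let $X_t$ be the set of those
reached from an initial one by steps reading $a_1\cdots a_t$. For a
configuration $\gamma$ with list $J_1,\dots,J_\ell$, let
$\lambda(\gamma)=(|J_1|,\dots,|J_\ell|)$. Call $\gamma\in X_t$ \emph{minimal} if
$\lambda(\gamma)$ is lexicographically least among the configurations of its
type in $X_t$. In round $t$, Selector plays
\[
U_t=\{\text{type of }\gamma\xrightarrow{a_t}\gamma' \;:\;
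\gamma\in X_{t-1}\text{ and $\gamma'$ is minimal in }X_t\}.
\]

\emph{Condition (W1).} Every type that occurs in $X_t$ is reached by a selected
run of length $t$. This is clear for $t=0$. For $t>0$, take a minimal
$\gamma'\in X_t$ of this type and a step $\gamma\xrightarrow{a_t}\gamma'$ with
$\gamma\in X_{t-1}$. The type of $\gamma$ is reached by induction, and the type
of the step is in $U_t$. Now if $a_1\cdots a_t\in K\subseteq L(B_D)$, then $X_t$
contains an accepting configuration, and (W1) follows.

\emph{Condition (W2).} Consider a trace along an infinite selected run
$e_1e_2\cdots$. By~\eqref{eq:list}, its position never increases, so it is
eventually equal to a constant $i$. Write $\lambda_i(\gamma)$ for the first $i$
entries of $\lambda(\gamma)$. For large $t$, let $\mu_t$ be the common value of
$\lambda_i$ on the minimal configurations of $X_t$ that have the target type of
$e_t$.

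Since $e_t\in U_t$, it is the type of a step $\gamma\xrightarrow{a_t}\gamma'$
with $\gamma\in X_{t-1}$ and $\gamma'$ minimal in $X_t$. For large $t$,
\[
\mu_{t-1}\;\leq_\lex\;\lambda_i(\gamma)\;\leq_\lex\;\lambda_i(\gamma')\;=\;\mu_t.
\]
The first inequality holds by minimality, because $\gamma$ has the target type
of $e_{t-1}$. For the second, $f_{e_t}(i)=i$ and~\eqref{eq:list} show that the
first $i$ windows of $\gamma'$ are the hulls of the first $i$ windows of
$\gamma$, in the same order. So this inequality holds in every coordinate, and
it is strict if $e_t$ stretches $i$. As $\mu_t$ takes only finitely many values,
the trace is stretched only finitely often.
\end{proof}

\section{Encoding of Timed Automata to Order Automata}
\label{sec:encoding}

The registers will store the fractional parts of time stamps. Unlike clock
values, these stay fixed while time passes.

\begin{lemma}
\label{lem:encoding}
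From a timed automaton $A$ one can compute an order automaton $B$ such that, for
every time domain $\Dom$ and $D=\Dom\cap[0,1)$, the automaton $B_D$ accepts the
same finite and infinite words as $A$ does over $\Dom$.
\end{lemma}

\begin{proof}
Let $M\in\Nat$ bound the constants in the guards. The automaton $B$ has a
register $y$ and a register $x_c$ for each clock $c$. Its control states are the
pairs $(q,h)$ with $q\in Q$ and $h\colon\clocks\to\{0,\dots,M+1\}$. The initial
one is $(q_0,0)$, and $(q,h)$ is accepting if $q\in F$.

Think of a run of $A$ as starting at an absolute time $t_0\in D$, whose choice
does not affect the clock values. At time $t$, let $t_c$ be the time when $c$
was last reset, or $t_0$ if it never was. We represent this situation by the
current location and
\[
y=\fract(t),\qquad x_c=\fract(t_c),\qquad
h(c)=\min\{M+1,\ \floor{t}-\floor{t_c}\}.
\]
The initial states of $B_D$ are exactly the representations at the start. The
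value of $c$ is $(\floor{t}-\floor{t_c})+(y-x_c)$, and $|y-x_c|<1$. Hence, for
an integer $d\leq M$,
\begin{equation}
\label{eq:guard}
c\bowtie d\quad\text{if and only if}\quad
(h(c),y)\bowtie(d,x_c)\text{ in the lexicographic order.}
\end{equation}

Take an edge $(q,a,g,Y,q')$, a function $h$ and a number $j\in\{0,\dots,M+1\}$.
Put $h^+(c)=\min\{M+1,h(c)+j\}$, and let $h'$ be $0$ on $Y$ and equal to $h^+$
elsewhere. We give $B$ a rule from $(q,h)$ to $(q',h')$ that reads $a$ and
requires
\begin{itemize}
\item $y'\geq y$, if $j=0$;
\item $(h^+(c),y')\bowtie(d,x_c)$ lexicographically, for each conjunct
$c\bowtie d$ of $g$;
\item $x'_c=y'$ for $c\in Y$, and $x'_c=x_c$ for $c\notin Y$.
\end{itemize}
By~\eqref{eq:guard}, a move of $A$ that waits from $t$ until $t'$ and takes this
edge is matched by the rule with $j=\min\{M+1,\floor{t'}-\floor{t}\}$ and
$y'=\fract(t')$. Conversely, an application of the rule in $B_D$ is matched by
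the move with delay $j+y'-y$, which is non-negative and belongs to $\Dom$. Both
matchings preserve the representation, the letter and the location. So they
translate accepting runs, finite or infinite, into accepting runs.
\end{proof}

\section{Decidability Proof}
\label{sec:proof}

It remains to treat infinite words. An accepted ultimately periodic word has a
finite witness, a path followed by a loop. An order automaton can check such a
witness by saving its registers when the loop begins. The difficulty is that a
loop of $B_k$ may span a number of periods that depends on $k$. We therefore
present many candidate loops in a row, and accept outright when there are too
few of them.

\begin{lemma}
\label{lem:omega}
Given an order automaton $B$ and a B\"uchi automaton $R$, it is decidable
whether $L^\omega(R)\subseteq L^\omega(B_k)$ for some $k$.
\end{lemma}

\begin{proof}
Let $\#\notin\Sigma$ be a marker. Let $K$ consist of the words
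\[
w=u\,\#\,v_1\,\#\cdots\#\,v_m\,\#\qquad(m\geq0,\ u\in\Sigma^*,\ v_i\in\Sigma^+)
\]
for which $R$ has an accepting state that is reachable on $u$ and at which every
$v_i$ labels a loop. This language is effectively regular. We build an order
automaton $B'$ with $2n$ registers such that, for every $k$, a word $w\in K$
lies in $L(B'_k)$ if and only if
\begin{itemize}
\item[(a)] $w$ has fewer than $k$ markers, or
\item[(b)] for some $0\leq i<j\leq m$, a state $p$ of $B_k$ is reachable on
$uv_1\cdots v_i$, and $v_{i+1}\cdots v_j$ labels a loop at $p$ that enters an
accepting state.
\end{itemize}
The automaton $B'$ is the disjoint union of two parts. The part for (a) strictly
increases one register at each marker and keeps it unchanged at other letters.
The part for (b) simulates $B$ and skips the markers. At some marker it saves
the state of $B$, using its own control state and $n$ spare registers. At a
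later marker it tests that this state has recurred and that an accepting state
was entered in between, and it then accepts the rest of the word.

By Proposition~\ref{prop:finite}, it suffices to show that
$L^\omega(R)\subseteq L^\omega(B_k)$ for some $k$ if and only if
$K\subseteq L(B'_k)$ for some $k$.

Assume that $K\subseteq L(B'_k)$. If $L^\omega(R)\setminus L^\omega(B_k)$ is
non-empty, it contains an ultimately periodic word. An accepting run of $R$ on
this word visits the same accepting state at two positions in the periodic part
whose distance is a multiple of the period. So the word can be written as
$uv^\omega$ with $u(\#v)^k\#\in K$. This finite word has $k+1$ markers and must
satisfy (b). Repeating the loop gives $uv^\omega\in L^\omega(B_k)$, a
contradiction.

Now assume that $L^\omega(R)\subseteq L^\omega(B_k)$. The \emph{profile} of a
word $v\in\Sigma^+$ records which pairs of states of $B_k$ are joined by a path
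labeled $v$, and which by such a path that enters an accepting state. There are
finitely many profiles, and the profile of a concatenation is determined by
those of its factors. By Ramsey's theorem, there is $k'\geq k$ such that every
coloring by profiles of the edges of a complete graph on at least $k'$ vertices
has a monochromatic triangle. We show that $K\subseteq L(B'_{k'})$.

Let $w\in K$. By (a), we may assume that $m+1\geq k'$. Color each pair $i<j$
from $\{0,\dots,m\}$ by the profile of $v_{i+1}\cdots v_j$. We obtain $h<i<j$
such that $y=v_{h+1}\cdots v_i$, $z=v_{i+1}\cdots v_j$ and $yz$ have the same
profile. Then $yy$ has this profile too, and so does every $y^r$ with $r\geq1$.
The word $uv_1\cdots v_hy^\omega$ is accepted by $R$, and hence by $B_k$. In an
accepting run of $B_k$, some state $p$ is reached after $uv_1\cdots v_hy^r$ for
infinitely many $r$. Choose two such exponents $1\leq r<r'$ between which the
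run enters an accepting state. Replacing $y^r$ by $y$ and $y^{r'-r}$ by $z$
gives (b) for $i$, $j$ and $p$. Thus $w\in L(B'_k)\subseteq L(B'_{k'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be the order automaton of Lemma~\ref{lem:encoding}, and let $G$ be its
automaton of types. The set $\Dom_{1/k}\cap[0,1)$ has $k$ elements, so
\[
L_{1/k}(A)=L(B_k)\quad\text{and}\quad L^\omega_{1/k}(A)=L^\omega(B_k).
\]
The orders $[0,1)$ and $(0,1)$ embed in each other. Hence~\eqref{eq:embed} and
Lemmas~\ref{lem:types} and~\ref{lem:encoding} give $L(A)=L(G)$ and
$L^\omega(A)=L^\omega(G)$.

The sampling problem thus asks whether $L(G)\subseteq L(B_k)$ for some $k$, and
Proposition~\ref{prop:finite} decides this. The $\omega$-sampling problem asks
whether $L^\omega(G)\subseteq L^\omega(B_k)$ for some $k$, and
Lemma~\ref{lem:omega} decides this. By~\eqref{eq:embed}, both inclusions persist
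when $k$ grows, so a common $k$ exists exactly when both answers are positive.
Finally, each inclusion is decidable for fixed $k$. If a suitable $k$ exists, we
find the least one by trying $k=1,2,\dots$ in turn.
\end{proof}

\section{Conclusions}

The sampling problem comes down to how often an interval between time stamps can
be stretched. A bound on the number of stretches yields a grid by equal
subdivision. A grid yields a strategy that avoids infinitely many stretches, by
comparing lengths lexicographically. Finite memory then restores a bound.
Clocks enter only in Lemma~\ref{lem:encoding}, so the argument applies to any
model whose sampled semantics an order automaton can simulate in the same way.
We have not tried to optimize the running time or the bound on $k$.

\end{document}
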